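\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mprop}{Proposition}[section]
\newtheorem{mcor}[mprop]{Corollary}
\newtheorem{mlem}[mprop]{Lemma}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Nilp}{\mathrm{Nilp}_u}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hplus}{\mathbin{\widehat{+}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Jets of Nilpotent Higgs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kjærsgaard's theorem that, in semi-simple rank $1$, the completed sum of the universal nilpotent cone with itself is non-characteristic over the moduli of curves. The proof reduces the theorem to a uniqueness statement for Higgs fields over $k[t]/t^{d+1}$, which follows from two linear equations. We also extend Kjærsgaard's counterexample for $\mathrm{GL}_n$, $n\ge 3$, from genus $g\ge4$ to genus $g\ge 2$.
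\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, and let $G$ be a connected reductive group over $k$ with Borel subgroup $B$ and Lie algebra $\mathfrak g$. Write $\Bun_G\to\Mg$ for the stack of pairs $(X,P)$, where $X$ is a smooth proper curve of genus $g$ and $P$ is a $G$-bundle on $X$. Nadler and Yun \cite{NY21,NY26} constructed a closed conic Lagrangian $\Nilp\subset T^*\Bun_G$, the universal nilpotent cone. It is the singular support condition defining Betti automorphic sheaves in families of curves; see also \cite{FK26}.

This note gives a new proof of the following result of Kjærsgaard \cite[Proposition 1.1]{Kja26a}. The symbol $\hplus$ stands for the Kashiwara--Schapira completed sum, recalled in Section 3.

\begin{mprop}\label{main}
If $G$ has semi-simple rank $1$, then $\Nilp\hplus\Nilp$ is non-characteristic over $\Mg$. That is, it contains no non-zero covector pulled back from $\Mg$.
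\end{mprop}

As in \cite[Corollary 1.2]{Kja26a}, this has a consequence for sheaves.

\begin{mcor}\label{sheaves}
Suppose $k=\mathbb C$ and $G$ has semi-simple rank $1$. If $\mathcal F$ and $\mathcal G$ are sheaves on $\Bun_G$ with singular support in $\Nilp$, then $\mathcal F\otimes\mathcal G$ and $\mathcal Hom(\mathcal F,\mathcal G)$ are non-characteristic over $\Mg$.
\end{mcor}

The hypothesis on $G$ cannot be dropped. The next statement is \cite[Proposition 1.3]{Kja26a} when $g\ge4$. It is proved in the last section and plays no role in the proof of Proposition \ref{main}.

\begin{mprop}\label{counter}
If $G=\mathrm{GL}_n$ with $n\ge3$, and $g\ge2$, then $\Nilp\hplus\Nilp$ contains a non-zero covector pulled back from $\Mg$.
\end{mprop}

\subsection{Idea of the proof}
A covector in the completed sum is the leading term of the difference of two arcs in $\Nilp$. If this term has order $d$, we reduce modulo $t^{d+1}$. The two arcs then become two Higgs fields on the \emph{same} bundle over the \emph{same} curve. So it is enough to show that over $k[t]/t^{d+1}$ a nilpotent absolute Higgs field is determined by its relative part.

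At the generic point of the curve, a $B$-reduction is a function $u$. If it kills the Higgs field, then the relative part records two quantities $\lambda$ and $u\lambda$, and the one remaining component is $-u'\lambda$. Every function is a unit times a power of $t$, and therefore divides its own derivative. Hence $(u_+-u_-)\lambda=0$ implies $(u_+'-u_-')\lambda=0$, which is the required uniqueness.

\subsection{Relation to earlier work}
The only earlier proof of Proposition \ref{main} known to us is the one in \cite{Kja26a}. It glues the two arcs to a family over a base with two branches, and compares the branches by uniformizing a formal neighborhood of a section. It then constructs a quotient of a completed dual Atiyah bundle and proves that this quotient is locally free. Truncating the arcs makes all of these steps unnecessary.

We keep two ideas from that proof. The first is to test the completed sum on arcs, extending the $B$-reductions generically over the closed fiber \cite[Section 4]{Kja26a}. The second is that a logarithmic derivative does not see powers of $t$ \cite[Lemma 5.5]{Kja26a}; this is \eqref{divides} below. The expression $-u'\lambda$ is the rank $1$ case of the local description of $\Nilp$ in \cite[Section 5]{Kja26b}. Comparing orders of contact of pairs of arcs is a familiar device in Lipschitz geometry. Our counterexample is modelled on \cite[Section 6]{Kja26a}, with a different bundle and different matrices. No result of \cite{Kja26a} or \cite{Kja26b} is used in the proofs.

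\section{Atiyah Bundles and the Nilpotent Cone}

Let $X\to T$ be a smooth curve and $P$ a $G$-bundle on $X$. The \emph{Atiyah bundle} $\At(P)$ is the vector bundle on $X$ of $G$-invariant vector fields on $P$ relative to $T$. It is an extension
\[0\to\mathfrak g_P\to\At(P)\to T_{X/T}\to0.\]
An \emph{absolute Higgs field} is an $\cO_X$-linear map $v:\At(P)\to\Omega_{X/T}$, and its \emph{relative part} is its restriction to $\mathfrak g_P$. The fields with relative part zero are the quadratic differentials.

For $X$ proper and $T$ affine, the first order deformations of $(X,P)$ and of $X$ are given by $H^1(X,\At(P))$ and $H^1(X,T_{X/T})$. By Serre duality, the $T$-points of $T^*\Bun_G$ are therefore the triples $(X,P,v)$ with $v$ an absolute Higgs field. The covectors pulled back from $\Mg$ are the quadratic differentials.

A $B$-reduction $P_B\subset P$ is the preimage of a section of $P/B\to X$. The subbundle $\At(P_B)\subset\At(P)$ consists of the invariant vector fields tangent to $P_B$, or equivalently those whose image on $P/B$ is tangent to the section. We say that $P_B$ \emph{kills} $v$ if $v$ vanishes on $\At(P_B)$.

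Nadler and Yun construct $\Nilp$ as the transport of the zero section of $T^*\Bun_B$ along $\Bun_B\to\Bun_G$, and prove that it is closed \cite[Section 1.2]{NY26}. In other words, a geometric point $(X,P,v)$ lies in $\Nilp$ if and only if some $B$-reduction of $P$ kills $v$.

\section{The Completed Sum in Terms of Arcs}

Let $U$ be a smooth variety, $Y=T^*U$, and $\Lambda\subset Y$ a closed $\mathbb G_m$-stable subset. Let $f:D_Y\to\mathbb A^1$ be the deformation to the normal cone of the diagonal of $Y$. Thus $D_Y$ is the relative spectrum of $\cO_{Y\times Y}[f,I/f]$, where $I$ is the ideal of the diagonal. It is $Y\times Y\times\mathbb G_m$ over $\mathbb G_m$, and its fiber over $0$ is $TY$.

By definition, $(p,\xi)$ lies in $\Lambda\hplus\Lambda$ if $\xi$, viewed as a vertical tangent vector to $Y$ at $(p,0)$, lies in the closure of $\Lambda\times\Lambda\times\mathbb G_m$ in $D_Y$. See \cite[Definition 6.2.3]{KS90} and \cite[Definition 3.5]{Kja26a}; signs do not matter because $\Lambda=-\Lambda$.

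By an \emph{arc} we mean a $k[[t]]$-point. Its \emph{center} is its value at $t=0$.

\begin{mlem}\label{arcs}
A $k$-point $(p,\xi)$ lies in $\Lambda\hplus\Lambda$ if and only if there are an integer $d\ge1$ and two arcs $(p_\pm,\xi_\pm)$ in $\Lambda$, centered at $(p,0)$, such that
\begin{equation}\label{contact}
p_+\equiv p_-\quad\text{and}\quad \xi_+-\xi_-\equiv t^d\xi\pmod{t^{d+1}}.
\end{equation}
\end{mlem}

\begin{proof}
A $k$-point of a variety is in the closure of a locally closed subset exactly when it is the center of an arc whose generic point lies in the subset. (To find the arc, choose a curve through the point meeting the subset, normalize and complete.) In our case such an arc of $D_Y$ amounts to a non-zero $f\in tk[[t]]$ and two arcs $(p_\pm,\xi_\pm)$ in $\Lambda$ that agree modulo $f$. After a change of uniformizer, $f=t^d$.

Choose étale coordinates $x$ near $p$ and use them to trivialize $T^*U$. The center of the arc in $D_Y$ is the vertical vector $\xi$ at $(p,0)$ if and only if both arcs $(p_\pm,\xi_\pm)$ are centered at $(p,0)$ and
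\[t^{-d}\bigl(x(p_+)-x(p_-),\ \xi_+-\xi_-\bigr)\equiv(0,\xi)\pmod t.\]
Since $x$ is étale, this is equivalent to \eqref{contact}.
\end{proof}

On a stack the completed sum is defined chart by chart \cite[Definition 3.7]{Kja26a}. A smooth map from a variety $U$ to $\Bun_G$ induces a linear closed immersion
\begin{equation}\label{chart}
T^*\Bun_G\times_{\Bun_G}U\hookrightarrow T^*U.
\end{equation}
Let $\Lambda_U$ be the image of $\Nilp\times_{\Bun_G}U$. Then $\Nilp\hplus\Nilp$ is the subset given on each such chart by $\Lambda_U\hplus\Lambda_U$. Since the charts are of finite type, non-characteristicness can be checked on their $k$-points.

\section{Reduction to Jets}

We deduce Proposition \ref{main} from the following uniqueness statement, which is proved in the next section.

\begin{mprop}\label{jets}
Let $G$ have semi-simple rank $1$. Let $X$ be a smooth connected curve over $S=\Spec k[t]/t^{d+1}$, let $A$ be its local ring at the generic point, and let $P$ be a $G$-bundle on $X$. Let $v_+$ and $v_-$ be absolute Higgs fields on $P$, each of which is killed over $\Spec A$ by some $B$-reduction. If $v_+$ and $v_-$ have the same relative part, then $v_+=v_-$.
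\end{mprop}

\begin{proof}[Proof of Proposition \ref{main} from Proposition \ref{jets}]
Let $(p,\xi)$ be a $k$-point of $\Lambda_U\hplus\Lambda_U$ such that $\xi$ is the image of a quadratic differential $q$. Choose arcs as in Lemma \ref{arcs}. They factor through \eqref{chart}, and so give triples $(X_\pm,P_\pm,v_\pm)$ over $k[[t]]$.

Over an algebraic closure of $k((t))$, each $v_\pm$ is killed by a $B$-reduction. Both reductions are defined over $k((t^{1/m}))$ for some $m$. Substituting $t^m$ for $t$ preserves \eqref{contact}, with $md$ in place of $d$, so we may assume $m=1$. The local ring of $X_\pm$ at the generic point of its closed fiber is a discrete valuation ring. As $P_\pm/B\to X_\pm$ is proper, the reduction extends over this ring. The extension kills $v_\pm$, because it does so over the fraction field.

Now restrict to $S=\Spec k[t]/t^{d+1}$. There $p_+=p_-$, so $v_+$ and $v_-$ become fields on a single pair $(X,P)$. Quadratic differentials form a vector bundle over $\Mg$, so $q$ extends to a quadratic differential $\tilde q$ on $X/S$. By \eqref{contact} and the injectivity of \eqref{chart},
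\[v_+-v_-=t^d\tilde q.\]
In particular the relative parts agree, and Proposition \ref{jets} gives $v_+=v_-$ over $S$. Hence $t^d\xi\equiv0$ modulo $t^{d+1}$, which means that $\xi=0$.
\end{proof}

\section{Jets for Groups of Semi-simple Rank 1}

\begin{proof}[Proof of Proposition \ref{jets}]
Being smooth over $S$, the scheme $X$ has no embedded points. It therefore suffices to prove $v_+=v_-$ over $A$. Let $\partial$ be a generator of $T_{X/S}$ over $A$; it is a derivation of $A$ with $\partial t=0$. Since $t$ is nilpotent and $A/tA$ is a field, every $u\in A$ has the form $t^jc$ with $c$ a unit. Then $\partial u=u\cdot\partial c/c$, so
\begin{equation}\label{divides}
\partial u\in uA\qquad\text{for all }u\in A.
\end{equation}

The group $B$ is an iterated extension of copies of $\mathbb G_m$ and $\mathbb G_a$, so $B$-bundles over the local ring $A$ are trivial. Hence $P$ is trivial over $A$. Fix a trivialization, so that
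\[\At(P)_A=A\partial\oplus(A\otimes\mathfrak g).\]
The two reductions become $A$-points of $G/B\cong\mathbb P^1_k$. Choose an affine coordinate $y$ on $\mathbb P^1_k$ for which neither point is $\infty$ modulo $t$. The reductions are then the sections $y=u_\pm$, with $u_\pm\in A$.

The map $G\to\mathrm{Aut}(G/B)=\mathrm{PGL}_2$ is surjective, so there are $e,h\in\mathfrak g$ acting on $G/B$ as $\partial_y$ and $y\partial_y$. The vector fields
\[h-u_\pm e\qquad\text{and}\qquad\partial+(\partial u_\pm)e\]
send $y-u_\pm$ to $y-u_\pm$ and to $0$ respectively. They are thus tangent to the section $y=u_\pm$, and $v_\pm$ vanishes on them. Writing $\lambda=v_+(e)=v_-(e)$, we obtain
\[v_\pm(h)=u_\pm\lambda,\qquad v_\pm(\partial)=-(\partial u_\pm)\lambda.\]
Since $v_+(h)=v_-(h)$, the first equation gives $(u_+-u_-)\lambda=0$. By \eqref{divides} we also have $(\partial u_+-\partial u_-)\lambda=0$, so the second equation gives $v_+(\partial)=v_-(\partial)$. The two fields agree on $A\otimes\mathfrak g$ by hypothesis, so they are equal.
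\end{proof}

The proof of Proposition \ref{main} is now complete.

\begin{proof}[Proof of Corollary \ref{sheaves}]
Pullback to a smooth chart $U$ commutes with $\otimes$ and $\mathcal Hom$. On $U$ we have the estimates
\[SS(\mathcal F\otimes\mathcal G)\subset SS(\mathcal F)\hplus SS(\mathcal G),\qquad
SS(\mathcal Hom(\mathcal F,\mathcal G))\subset(-SS(\mathcal F))\hplus SS(\mathcal G)\]
of \cite[Corollary 6.4.5]{KS90}; see \cite{Kuo21} for the unbounded setting. These sums are formed with closures in the classical topology, which are contained in the Zariski closures. Both singular supports therefore lie in $\Lambda_U\hplus\Lambda_U$, and Proposition \ref{main} applies.
\end{proof}

\section{A Counterexample in Higher Rank}

We prove Proposition \ref{counter} for $n=3$. For larger $n$, add trivial summands to the bundles below and pad the matrix $N$ with zeros.

\subsection{The curve and the bundle}
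Let $X$ be the smooth proper curve $w^2=z^{2g+2}+1$, and let $a,b$ be its two points over $z=\infty$. The form $\alpha=dz/w$ has divisor $Z=(g-1)(a+b)$. The function $r=w+z^{g+1}$ has inverse $w-z^{g+1}$, so its divisor is $(g+1)(a-b)$ for a suitable labelling of $a$ and $b$. Put
\[D_+=(g+1)a-Z,\qquad D_-=(g+1)b-Z,\qquad V_\pm=\cO(D_\pm)\oplus\cO(Z)\oplus\cO.\]
Then $\gamma=\mathrm{diag}(r,1,1)$ is an isomorphism $V_+\to V_-$. Since $g\ge2$, we have
\begin{equation}\label{bounds}
a+b\le Z\qquad\text{and}\qquad -Z\le D_\pm\le2Z.
\end{equation}

Identify $\At(V_\pm)$ with the sheaf of operators $\theta+M$ preserving $V_\pm\subset k(X)^3$, where $\theta$ is a regular vector field and $M$ is a matrix of rational functions. For such an operator, the diagonal entries of $M$ are sections of $\cO(a+b)$. The entries $M_{12}$, $M_{31}$, $M_{23}$, $M_{32}$ are sections of $\cO(D_\pm-Z)$, $\cO(-D_\pm)$, $\cO(Z)$, $\cO(-Z)$ respectively. By \eqref{bounds}, each of these seven entries gives a regular form when multiplied by $\alpha$.

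\subsection{The two arcs}
The matrix
\[N=\begin{pmatrix}t^3&0&t^4\\-t^4&-t^3&-t^5\\0&t&0\end{pmatrix}\]
satisfies $N^3=0$. By the preceding paragraph, the formula
\[v_\pm(\theta+M)=\tr(NM)\,\alpha=\bigl(tM_{23}+t^3(M_{11}-M_{22})+t^4(M_{31}-M_{12})-t^5M_{32}\bigr)\alpha\]
defines an arc of absolute Higgs fields on $V_\pm$, centered at $0$.

Choose a full flag in $k((t))^3$ for which $N$ is strictly triangular. By saturation it gives a flag of subbundles of $V_\pm$ over $X_{k((t))}$. The flag is generically constant, so if $\theta+M$ preserves it then so does $M$, and $\tr(NM)=0$. Thus both arcs lie in $\Nilp$.

Conjugation by $\gamma$ sends $\theta+M$ to $\theta+\gamma M\gamma^{-1}-\mathrm{diag}(\theta(r)/r,0,0)$. This leaves $M_{22}$ and $M_{23}$ unchanged and subtracts $\theta(r)/r$ from $M_{11}$. As fields on $V_+$ we therefore have
\[v_+-\gamma^*v_-\equiv t^3q\pmod{t^4},\qquad\text{where } q=\frac{dr}{r}\,\alpha.\]
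The quadratic differential $q$ is non-zero, and it is regular by \eqref{bounds}. Apply Lemma \ref{arcs} in any chart through $(X,V_+)$, with $p_+=p_-$ constant and $d=3$. It shows that $q$ lies in $\Nilp\hplus\Nilp$, which proves Proposition \ref{counter}. \qed

\end{document}
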